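\documentclass[11pt]{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\cone}{cone}
\newcommand{\too}{\longrightarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbL}{\mathbb{L}}
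\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dgcat}{\mathsf{dgcat}}
\newcommand{\HO}{\mathsf{HO}}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\uHom}{\underline{\mathsf{Hom}}}
\newcommand{\Loc}{\mathsf{L}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\exc}{\mathsf{exc}}
\newcommand{\flt}{\mathsf{flt}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\spP}{\mathsf{s}\widehat{\mathsf{P}}}
\newcommand{\Mloc}{\mathrm{Mot}^{\mathsf{loc}}_{\mathsf{dg}}}
\newcommand{\Uloc}{\mathcal{U}^{\mathsf{loc}}_{\mathsf{dg}}}

\title[Non-commutative motives by a single localization]
{The monoidal structure on non-commutative motives by a single localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

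\begin{document}

\begin{abstract}
Cisinski and Tabuada proved that the localizing motivator of dg categories is
symmetric monoidal, with a universal property and an explicit Quillen model. We
give a short proof, over any commutative ring, which constructs the motivator at
the same time. The model is one left Bousfield localization of simplicial
presheaves on the ordinary category of flat dg categories with finitely many
generators and relations. It is stable as it stands. The proof uses neither
homotopically finitely presented dg categories, nor the internal Hom of dg
categories, nor spectra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Localizing invariants}
Let $k$ be a commutative ring, and let $\HO(\dgcat)$ be the derivator of small dg
categories over $k$ up to derived Morita equivalence. A morphism from it to a
triangulated derivator is a \emph{localizing invariant} if it commutes with
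filtered homotopy colimits, preserves the terminal object, and turns exact
sequences into cofiber sequences; see Definition~\ref{def:loc}. Non-connective
$K$-theory and Hochschild homology are the basic examples. Tabuada~\cite{Duke}
constructed the universal one, $\Uloc\colon\HO(\dgcat)\to\Mloc$. Its target, the
\emph{localizing motivator}, is a strong triangulated derivator. It is determined
by the requirement that restriction be an equivalence
\begin{equation}\label{eq:univ}
(\Uloc)^*\colon\uHom_!(\Mloc,\bbD)\stackrel{\sim}{\too}\uHom_{\loc}(\HO(\dgcat),\bbD)
\end{equation}
from homotopy colimit preserving morphisms to localizing invariants, for every
strong triangulated derivator $\bbD$.

\subsection*{Symmetric monoidal structure}
The derived tensor product makes $\HO(\dgcat)$ symmetric monoidal. This article
gives a new proof of the following theorem of Cisinski and
Tabuada~\cite[Theorem~7.5]{CT}.

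\begin{theorem*}[see Theorem~\ref{thm:main}]
There is a canonical symmetric monoidal structure on $\Mloc$ which preserves
homotopy colimits in each variable and for which $\Uloc$ is symmetric monoidal. If
$\bbD$ is a strong triangulated derivator with a symmetric monoidal structure
preserving homotopy colimits in each variable, then restriction is an equivalence
between the categories of symmetric monoidal morphisms
\[
(\Uloc)^*\colon\uHom^{\otimes}_!(\Mloc,\bbD)\stackrel{\sim}{\too}
\uHom^{\otimes}_{\loc}(\HO(\dgcat),\bbD).
\]
The structure comes from an explicit symmetric monoidal model category.
\end{theorem*}

The proof rests on two observations.

The first is that \emph{strict finiteness is enough}. We take presheaves on the
ordinary category $\sP$ of flat dg categories with finitely many generators and
relations. This category is visibly closed under tensor product, and every dg
category has a resolution which is a filtered colimit of its objects. The
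universal invariant will be induced by the presheaf of \emph{sets} of dg functors
$\Hom(-,\cA)$.

The second is that \emph{no stabilization is needed}. We localize once, forcing
the empty dg category to be initial and all \emph{excisive squares} to be homotopy
pushouts. This one family of squares accounts for Morita invariance, localization
and additivity. A small example built from the algebra $k\times k$ then shows that
the unit object is a suspension. Hence suspension is invertible; see
Theorem~\ref{thm:stable}.

\subsection*{Earlier proofs}
The proof in \cite{CT} starts from the theorem that homotopically finitely
presented dg categories are closed under derived tensor product. This is deduced
from To\"en's internal Hom~\cite{Toen} and from results of To\"en and
Vaqui\'e~\cite{TV}. The tensor product is then carried through each stage of the
construction in \cite{Duke}. The last stage uses symmetric spectra, Hovey's
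comparison theorem~\cite{Hovey} and Heller's stabilization~\cite{Heller}.

The $\infty$-categorical versions of Blumberg, Gepner and Tabuada~\cite{BGT} and
of Hoyois, Scherotzke and Sibilla~\cite{HSS} have the same plan: restrict the
tensor product to compact objects, then localize presheaves of spectra on them.
Ramzi, Sosnilo and Winges~\cite{RSW} instead invert the motivic equivalences
between stable $\infty$-categories. There the tensor product descends at once, and
the work lies in proving that the result is presentable, stable and universal.
These three papers treat targets which are $\infty$-categories, rather than
arbitrary derivators.

Besides textbook category theory and homotopical algebra, we use the Morita model
structure, Drinfeld's results on dg quotients (Theorem~\ref{thm:Drinfeld}), and
general facts on derivators (Theorems~\ref{thm:Cisinski} and~\ref{thm:GPS}). We
use no lemma of \cite{CT}, and we do not assume that $\Mloc$ exists.

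\subsection*{Borrowed ideas}
Three ideas are kept from \cite{CT}: localizing a Day convolution, checking
compatibility by Drinfeld's proposition on tensor products of quotients, and
obtaining monoidal morphisms from a universal property in several variables.
Presenting a homotopy theory by presheaves on an ordinary category of small objects
is Dugger's idea~\cite{Dugger}. Robalo~\cite[Proposition~6.54]{Robalo} found that
stabilization is superfluous for his $\mathbb{A}^1$-invariant non-commutative
motives. Stability is deduced from a desuspension of the unit in \cite{RSW}, by
means of Grayson's construction. Section~\ref{sec:stable} follows that strategy,
with an example modelled on Efimov's resolutions by directed
categories~\cite{Efimov}.

\section{Preliminaries}

\subsection{Notations}
We fix the commutative ring $k$ and put $\kappa=\max(\aleph_0,|k|)$. A dg category
has \emph{size at most $\kappa$} if it has at most $\kappa$ objects and morphisms.
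A $k$-algebra is regarded as a dg category with one object. Thus $k$ is the unit
for the tensor product, and the zero algebra $0$ is the terminal dg category. The
empty dg category is denoted by $\emptyset$.

\subsection{Grothendieck derivators}
We refer to \cite{propuni,Groth} for the basic theory. We use the covariant
convention, so $\bbD(A)$ consists of diagrams of shape $A$. The base category is
$\bbD(e)$, and $\bbD^A=\bbD(A\times-)$. The derivator $\HO(\cM)$ of a model
category is strong \cite[Proposition~2.15]{catder}. Since $\bbD^A$ is strong when
$\bbD$ is, the reader may take all derivators below to be strong.

A category $\sG$ defines a prederivator
$\underline{\sG}\colon A\mapsto\mathsf{Fun}(A,\sG)$. Inverting the maps which lie
pointwise in a class $W$ gives a prederivator $\underline{\sG}[W^{-1}]$.
Isomorphisms in a derivator $\bbD$ are detected pointwise, so morphisms
$\underline{\sG}[W^{-1}]\to\bbD$ are the same as morphisms
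$\underline{\sG}\to\bbD$ which invert $W$.

We write $\uHom$ for categories of morphisms, and $\uHom_!$ for the full
subcategories of \emph{cocontinuous} ones, that is, those preserving homotopy
colimits. If $\sG$ has filtered colimits, $E\colon\underline{\sG}\to\bbD$ is
\emph{finitary} when $\hocolim E(X)\to E(\colim X)$ is invertible for every
filtered diagram $X$. Such morphisms form $\uHom_{\flt}(\underline{\sG},\bbD)$.

A \emph{symmetric monoidal derivator} is a derivator with a symmetric monoidal
structure such that $X\otimes-$ is cocontinuous for every $X\in\bbD(e)$. Symmetric
monoidal model categories give examples, and symmetric monoidal left Quillen
functors give symmetric monoidal morphisms \cite[Proposition~6.1]{propuni}.

\section{Background on dg categories}
In this section we recall what we need about Morita equivalences and quotients; see
\cite{ICM} for a survey.

\subsection{Morita equivalences}\label{sub:Morita}
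Let $\cD(\cA)$ be the derived category of a small dg category $\cA$, and
$\tw(\cA)$ its pretriangulated hull, made of finite one-sided twisted complexes. A
dg functor $f\colon\cA\to\cB$ induces a derived extension of scalars $f_!$, with
right adjoint $f^*$. We call $f$ an \emph{embedding} if it induces
quasi-isomorphisms on all complexes of morphisms, or equivalently if $f_!$ is fully
faithful. It is a \emph{Morita equivalence} if $f_!$ is an equivalence. This means
that $f$ is an embedding and that each object of $\cB$ is, up to homotopy, a direct
summand of a twisted complex of objects $f(a)$. Examples are $\cA\to\tw(\cA)$ and
$\emptyset\to0$.

A dg category $\cK$ is \emph{flat} if each functor $\cK(x,y)\otimes-$ preserves
acyclic complexes. By the description above, Morita equivalences are preserved by
$\cK\otimes-$ for $\cK$ flat, and by filtered colimits. In particular, filtered
colimits are homotopy colimits.

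Morita equivalences are the weak equivalences of a model structure on $\dgcat$
\cite[Th\'eor\`eme~5.3]{IMRN}. It has a cofibrant resolution functor $Q$ whose
values are \emph{dg cells}. These are built from $\emptyset$ by adjoining,
transfinitely, objects and free morphisms with prescribed differential. Dg cells
are flat \cite[Proposition~2.3]{Toen}. So $\HO(\dgcat)$ is also obtained by
inverting Morita equivalences among flat dg categories. Its monoidal structure is
by definition the one induced by their tensor product.

\subsection{Quotients}
For $f\colon\cA\to\cB$, let $\cD(f)$ be the Verdier quotient of $\cD(\cB)$ by the
localizing subcategory generated by the objects $f(a)$. Let $\cB/\cA$ be obtained
from $\cB$ by freely adjoining, for each object $b$ in the image of $f$, an
endomorphism $\varepsilon_b$ with $d\varepsilon_b=1_b$. This construction is
functorial in $f$ and commutes with filtered colimits.

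\begin{theorem}[Drinfeld]\label{thm:Drinfeld}
If $\cB$ and $\cK$ are flat, the canonical functor
$\cD(\cK\otimes f)\to\cD(\cK\otimes(\cB/\cA))$ is an equivalence. In particular
$\cD(f)\simeq\cD(\cB/\cA)$.
\end{theorem}

\begin{proof}
See \cite[Theorem~3.4 and Proposition~1.6.3]{Drinfeld}. These are stated for
Verdier quotients of twisted complexes. By \cite[Theorem~2.1]{Neeman}, such a
quotient is a full subcategory of compact generators in the corresponding quotient
of derived categories.
\end{proof}

A sequence $\cA\xrightarrow{f}\cB\to\cC$ is \emph{exact} if $f$ is an embedding,
the composite lands in the full subcategory $\cC_0\subset\cC$ of contractible
objects, and $\cD(f)\to\cD(\cC)$ is an equivalence. It then gives a commutative
square
\begin{equation}\label{eq:exact}
\vcenter{\xymatrix@R=1.3em{\cA\ar[r]^f\ar[d]&\cB\ar[d]\\ \cC_0\ar[r]&\cC.}}
\end{equation}

\begin{definition}\label{def:loc}
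Let $\bbD$ be a triangulated derivator. A morphism $E\colon\HO(\dgcat)\to\bbD$ is a
\emph{localizing invariant} if it preserves filtered homotopy colimits and the
terminal object, and sends every square \eqref{eq:exact} to a cocartesian square.
\end{definition}

As $\cC_0\to0$ is a Morita equivalence, the last condition says that the canonical
map from the cofiber of $E(f)$ to $E(\cC)$ is invertible. This is the sense in
which exact sequences go to distinguished triangles in \cite{Duke,CT}.

\section{Finitely presented dg categories}
In this section we recover $\HO(\dgcat)$, with its tensor product, from the
ind-objects of a small symmetric monoidal category; see Proposition~\ref{prop:F}.

\begin{definition}
A dg category is \emph{finitely presented} if it has finitely many objects and its
underlying graded $k$-linear category is given by finitely many homogeneous
generators and relations.
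\end{definition}

If $\cA$ and $\cB$ are finitely presented, so is $\cA\otimes\cB$. It is generated by
the morphisms $a\otimes1_y$ and $1_x\otimes b$, where $a,b$ are generators and
$x,y$ are objects. The relations are those of $\cA$ for each $y$, those of $\cB$
for each $x$, and the graded commutation of each $a$ with each $b$.

\begin{notation}
Let $\sP\subset\dgcat$ be the full subcategory of flat finitely presented dg
categories. It is essentially small, and we treat it as small. It is closed under
tensor product and contains $k$, $\emptyset$ and $0$. Let $\sF\subset\dgcat$ be the
full subcategory of filtered colimits of objects of $\sP$.
\end{notation}

For $\cK\in\sP$ the functor $\Hom(\cK,-)$ commutes with filtered colimits, since
compatibility with the differential can be tested on generators. Hence
$\sF\simeq\mathrm{Ind}(\sP)$, and the standard properties of ind-objects apply
\cite[\S\S6.1, 6.3 and 6.4]{KS}:
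\begin{itemize}
\item[(F1)] $\sF$ is closed under filtered colimits in $\dgcat$;
\item[(F2)] for $\cA\in\sF$, the category $\sP/\cA$ is filtered, with colimit $\cA$;
\item[(F3)] a commutative square in $\sF$ is a directed colimit of commutative
squares in $\sP$.
\end{itemize}

\begin{proposition}\label{prop:F}
The category $\sF$ consists of flat dg categories, is closed under tensor product,
and contains all dg cells. If $W$ is the class of Morita equivalences, the
inclusion induces a symmetric monoidal equivalence
$\underline{\sF}[W^{-1}]\simeq\HO(\dgcat)$.
\end{proposition}

\begin{proof}
Filtered colimits preserve flatness and commute with tensor products. In a dg cell,
the differential of a generator involves finitely many earlier generators. By
transfinite induction, each generator lies in a sub-cell with finitely many objects
and generators. These sub-cells belong to $\sP$, and the cell is their directed
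union. So $Q$ takes values in $\sF$ and induces an inverse to the inclusion.
\end{proof}

\section{Excisive squares}
In this section we introduce the relations to be imposed. We show that they are
stable under tensor product and generated by a set; see Lemmas~\ref{lem:tensor}
and~\ref{lem:approx}.

\begin{definition}
A commutative square of dg categories
\begin{equation}\label{eq:square}
\vcenter{\xymatrix@R=1.3em{\cA\ar[r]^f\ar[d]&\cB\ar[d]\\ \cA'\ar[r]^{f'}&\cB'}}
\end{equation}
is \emph{excisive} if $f$ and $f'$ are embeddings and $\cD(f)\to\cD(f')$ is an
equivalence.
\end{definition}

This notion is invariant under termwise Morita equivalences. The squares
\eqref{eq:exact} are excisive. When $\cA=\cA'=\emptyset$, the square is excisive
exactly when $\cB\to\cB'$ is a Morita equivalence. For a square in $\sF$,
Theorem~\ref{thm:Drinfeld} shows that $\cD(f)\to\cD(f')$ is an equivalence exactly
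when $\cB/\cA\to\cB'/\cA'$ is a Morita equivalence.

\begin{lemma}\label{lem:tensor}
If $X$ is an excisive square in $\sF$ and $\cK\in\sP$, then $\cK\otimes X$ is
excisive.
\end{lemma}

\begin{proof}
The functor $\cK\otimes-$ preserves the embeddings $f,f'$ and the Morita
equivalence $\cB/\cA\to\cB'/\cA'$. Apply Theorem~\ref{thm:Drinfeld} to $f$ and $f'$.
\end{proof}

\begin{lemma}\label{lem:approx}
Every excisive square in $\sF$ is a directed colimit of excisive squares in $\sF$
whose terms have size at most $\kappa$.
\end{lemma}

\begin{proof}
A square $X$ in $\sF$, written as in \eqref{eq:square}, is excisive if and only if
the four dg functors
\[
f,\qquad f',\qquad \cB/\cA\too\cB'/\cA',\qquad \cB'/(\cA'\amalg\cB)\too0
\]
are embeddings. Indeed, by Theorem~\ref{thm:Drinfeld} the last one is an embedding
exactly when the objects of $\cB$ generate $\cD(f')$. Put
\[
H(X)=\bigoplus_{g}\ \bigoplus_{x,y}\ H^*\cone\bigl(\cC(x,y)\to\cC'(gx,gy)\bigr),
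\]
where $g\colon\cC\to\cC'$ runs over these four dg functors and $x,y$ over the
objects of $\cC$. Then $H$ is a functor to abelian groups which commutes with
filtered colimits and vanishes exactly on excisive squares. On squares in $\sP$ its
values have at most $\kappa$ elements.

Let $X$ be excisive. By (F3), $X=\colim_{i\in I}X_i$ with $I$ directed and each
$X_i$ a square in $\sP$. For a directed subset $J\subset I$ put
$X_J=\colim_{i\in J}X_i$. Call $J$ \emph{good} if $|J|\le\kappa$ and $H(X_J)=0$.

Every subset of $I$ with at most $\kappa$ elements lies in a good one. To see this,
add to it an upper bound for each finite subset. Also add, for each of its elements
$i$ and each $z\in H(X_i)$, an index $j\ge i$ such that $z$ vanishes in $H(X_j)$.
Repeat this countably many times and take the union. It follows that the good
subsets form a directed set with union $I$, and so $X=\colim_{J\text{ good}}X_J$.
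\end{proof}

\begin{definition}
Let $\bbD$ be a derivator, not necessarily triangulated. A morphism
$\HO(\dgcat)\to\bbD$ is an \emph{excisive invariant} if it preserves filtered
homotopy colimits and the initial object, and sends excisive squares to cocartesian
squares. These form a category $\uHom_{\exc}(\HO(\dgcat),\bbD)$.
\end{definition}

\begin{remark}\label{rk:exc}
Excisive invariants are the same as finitary morphisms
$E\colon\underline{\sF}\to\bbD$ which send $\emptyset$ to an initial object and
excisive squares in $\sF$ to cocartesian squares. Indeed, the squares with
$\cA=\cA'=\emptyset$ show that such an $E$ inverts Morita equivalences. So it
descends to $\HO(\dgcat)$ by Proposition~\ref{prop:F}. The conditions then match,
because $Q$ replaces any diagram of dg categories by a Morita equivalent diagram
in~$\sF$.
\end{remark}

\begin{proposition}\label{prop:loc}
If $\bbD$ is triangulated, a morphism $E\colon\HO(\dgcat)\to\bbD$ is an excisive
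invariant if and only if it is a localizing invariant.
\end{proposition}

\begin{proof}
Initial and terminal objects agree on both sides, and the squares \eqref{eq:exact}
are excisive. So excisive invariants are localizing. Conversely, let $E$ be
localizing and let $X$ be an excisive square, which we may take in $\sF$. The
sequences $\cA\to\cB\to\cB/\cA$ and $\cA'\to\cB'\to\cB'/\cA'$ are exact. Hence the
map between the cofibers of the rows of $E(X)$ is the isomorphism
$E(\cB/\cA)\to E(\cB'/\cA')$. In a triangulated derivator this means that $E(X)$ is
cocartesian.
\end{proof}

\section{Simplicial presheaves}
In this section we construct the universal excisive invariant, together with a
symmetric monoidal model for its target; see Theorem~\ref{thm:exc}.

\subsection{Day convolution}
Let $\spP$ be the category of simplicial presheaves on $\sP$ with the projective
model structure, and put $\Hot_{\sP}=\HO(\spP)$. For $\cA\in\sF$, let $h(\cA)$ be
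the presheaf of sets $\Hom(-,\cA)$. The model category $\spP$ is simplicial, left
proper and cellular. Its generating cofibrations (resp.\ trivial cofibrations) are
the maps $h(\cK)\times i$, where $\cK\in\sP$ and $i$ is a boundary (resp.\ horn)
inclusion. Its left Bousfield localization at any set exists and is simplicial
\cite[Theorem~4.1.1]{Hirschhorn}.

Day convolution \cite{Day}, applied in each simplicial degree, is a closed
symmetric monoidal structure on $\spP$ for which the Yoneda embedding of $\sP$ is
symmetric monoidal. The next criterion is also the one used in \cite[\S5]{CT}.

\begin{lemma}\label{lem:model}
For $\cK\in\sP$, the functor $h(\cK)\otimes-$ is left Quillen on $\spP$. Let $T$ be
a set of maps in $\Hot_{\sP}(e)$ which is stable, up to isomorphism, under the
derived functors $h(\cK)\otimes^{\bbL}-$. Then $\Loc_T\spP$ is a symmetric monoidal
model category. In particular, so is $\spP$.
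\end{lemma}

\begin{proof}
The functor $h(\cK)\otimes-$ preserves both generating sets, so it is left Quillen.
By the hypothesis on $T$, it is also a left Quillen endofunctor of $\Loc_T\spP$. Let
$j$ be a cofibration of $\Loc_T\spP$ and $i$ a boundary inclusion. We have an
isomorphism of pushout products
\[
(h(\cK)\times i)\mathbin{\square}j\;\cong\;i\mathbin{\square}(h(\cK)\otimes j).
\]
Since $\Loc_T\spP$ is simplicial, this map is a cofibration, and it is trivial if
$j$ is. The maps $h(\cK)\times i$ generate all cofibrations, so the pushout product
axiom holds. The unit $h(k)$ is cofibrant.
\end{proof}

\begin{lemma}\label{lem:h}
The morphism $h\colon\underline{\sF}\to\Hot_{\sP}$ is finitary and symmetric
monoidal.
\end{lemma}

\begin{proof}
The functor $h$ preserves filtered colimits, and these are homotopy colimits in
$\spP$. Tensoring dg functors makes $h$ lax symmetric monoidal, with structure maps
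\[
h(\cA)\otimes^{\bbL}h(\cB)\too h(\cA)\otimes h(\cB)\too h(\cA\otimes\cB).
\]
The composite is invertible for $\cA,\cB\in\sP$, since representable presheaves are
cofibrant. Its source and target are finitary in each variable, so it is invertible
for all $\cA,\cB\in\sF$.
\end{proof}

\subsection{Left Bousfield localization}
Let $S$ consist of the following maps of $\Hot_{\sP}(e)$:
\begin{itemize}
\item[(i)] the map $s_\emptyset$ from the initial presheaf to $h(\emptyset)$;
\item[(ii)] for each isomorphism class of excisive squares $X$ in $\sF$ with terms
of size at most $\kappa$, written as in \eqref{eq:square}, the map
\[
s_X\colon\hocolim\bigl(h(\cA')\leftarrow h(\cA)\to h(\cB)\bigr)\too h(\cB').
\]
\end{itemize}
We put
\[
\cM=\Loc_S\spP,\qquad\bbM=\HO(\cM),\qquad
U\colon\underline{\sF}\xrightarrow{\ h\ }\Hot_{\sP}\too\bbM.
\]

\begin{theorem}\label{thm:exc}
The model category $\cM$ is symmetric monoidal, and $U$ descends to a symmetric
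monoidal excisive invariant $U\colon\HO(\dgcat)\to\bbM$. For every derivator
$\bbD$, restriction is an equivalence
\[
U^*\colon\uHom_!(\bbM,\bbD)\stackrel{\sim}{\too}\uHom_{\exc}(\HO(\dgcat),\bbD).
\]
\end{theorem}

\begin{proof}
Consider the restriction functors
\[
\uHom_!(\Hot_{\sP},\bbD)\xrightarrow{\ h^*\ }\uHom_{\flt}(\underline{\sF},\bbD)
\too\uHom(\underline{\sP},\bbD).
\]
The composite is an equivalence by Theorem~\ref{thm:Cisinski}(i). The second functor
is fully faithful by Lemma~\ref{lem:ind}. Hence $h^*$ is an equivalence.

A cocontinuous $G$ inverts $s_\emptyset$ exactly when $Gh(\emptyset)$ is initial. It
inverts $s_X$ exactly when $Gh(X)$ is cocartesian. Now $Gh$ is finitary, and
homotopy colimits of cocartesian squares are cocartesian. So, by
Lemma~\ref{lem:approx} and Remark~\ref{rk:exc}, $G$ inverts $S$ if and only if $Gh$
is an excisive invariant. This applies in particular to $Gh=U$, and
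Theorem~\ref{thm:Cisinski}(ii) gives the stated equivalence.

Let $\cK\in\sP$. By Lemma~\ref{lem:h}, we have
$h(\cK)\otimes^{\bbL}s_\emptyset\cong s_\emptyset$ and
$h(\cK)\otimes^{\bbL}s_X\cong s_{\cK\otimes X}$. The square $\cK\otimes X$ is
excisive by Lemma~\ref{lem:tensor}, and its terms have size at most $\kappa$. So
$\cM$ is symmetric monoidal by Lemma~\ref{lem:model}. Then $U$ is a composite of
symmetric monoidal morphisms. Its constraints are natural transformations, so they
descend to $\underline{\sF}[W^{-1}]$.
\end{proof}

\section{Stability}\label{sec:stable}
In this section we show that $\bbM$ is triangulated, by writing its unit
$\one=U(k)$ as a suspension; see Theorem~\ref{thm:stable}.

For a $k$-algebra $R$, let $\vec R$ be the $k$-linear category with objects
$0,1,2,\dots$ and
\[
\vec R(i,j)=\begin{cases}R&\text{if }i<j,\\ k&\text{if }i=j,\\ 0&\text{if }i>j.\end{cases}
\]
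Composition is multiplication, so there is an evident functor
$\pi\colon\vec R\to R$. Let $t_i\colon i\to i+1$ be the element $1\in R$. Let
$\cL_R\subset\tw(\vec R)$ be the full dg subcategory on the cones of the $t_i$.

\begin{lemma}\label{lem:cover}
The sequence $\cL_R\to\tw(\vec R)\to\tw(R)$, which is functorial in $R$, is exact.
\end{lemma}

\begin{proof}
Let $\cT\subset\cD(\vec R)$ be the localizing subcategory generated by the cones of
the $t_i$. It is killed by $\pi_!$. For the representable module
$\hat\jmath=\vec R(-,j)$ we have
\[
\pi^*\pi_!(\hat\jmath)=\pi^*(R)=\colim_{n\ge j}\hat n,
\]
with transition maps $t_n$. So the cone of the unit $M\to\pi^*\pi_!M$ lies in $\cT$
when $M$ is representable. As $\pi^*$ and $\pi_!$ preserve sums, this holds for all
$M$. In particular $\pi_!$ inverts the unit. By the triangle identity, the counit
$\pi_!\pi^*N\to N$ is invertible for $N=\pi_!(\hat0)=R$, and hence for all $N$. Thus
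$\pi^*$ induces an inverse to $\cD(\vec R)/\cT\to\cD(R)$.
\end{proof}

\begin{theorem}\label{thm:stable}
The derivator $\bbM$ is triangulated.
\end{theorem}

\begin{proof}
The object $U(\emptyset)$ is initial, and $U(0)$ is terminal because $h(0)$ is the
terminal presheaf. Since $\emptyset\to0$ is a Morita equivalence, $\bbM(e)$ has a
zero object. Now let $R=k\times k$. We compare the sequences of
Lemma~\ref{lem:cover} along the diagonal $k\to R$.

\smallskip
\emph{Step 1: the map $U(\vec k)\to U(\vec R)$ is invertible.} Let $\vec R_n$ be the
full subcategory on the objects $i<n$, and likewise for $k$. In
$\vec R_{n+1}/\vec R_n$ the objects $i<n$ are contractible. The object $n$ still has
endomorphism complex $k$, since it has no non-zero morphism to a smaller object. The
same holds in $\vec k_{n+1}/\vec k_n$. So the left square below is excisive.
\[
\xymatrix@R=1.5em{
\vec k_n\ar[r]\ar[d]&\vec k_{n+1}\ar[d]&&\emptyset\ar[r]\ar[d]&k\ar[d]^{R}\\
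\vec R_n\ar[r]&\vec R_{n+1}&&k\ar[r]^{k\times0}&\cR}
\]
By induction from $n=0$, each map $U(\vec k_n)\to U(\vec R_n)$ is invertible. Pass to
the colimit over $n$.

\smallskip
\emph{Step 2: the cofiber of $U(k)\to U(R)$ is $\one$.} Let $\cR$ be the full
subcategory of $R$-modules on $R$ and $k\times0$. The inclusion $R\to\cR$ is a Morita
equivalence. In the right square above, the labels indicate which object of $\cR$ is
picked out. Its rows are embeddings. The functor induced on quotients is the diagonal
$\cD(k)\to\cD(k)\times\cD(k)$ followed by the second projection. So the square is
excisive, and its image under $U$ is cocartesian. The two vertical maps of this image
therefore have the same cofiber, namely $U(k)=\one$.

\smallskip
\emph{Step 3: conclusion.} Apply $U$ to the squares \eqref{eq:exact} of the exact
sequences for $k$ and for $R$. This gives a coherent map of cocartesian squares. Its
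cofiber is again a cocartesian square. By Steps~1 and~2, it has the form
\[
\xymatrix@R=1.3em{Y\ar[r]\ar[d]&0\ar[d]\\ 0\ar[r]&\one,}
\]
where $Y$ is the cofiber of $U(\cL_k)\to U(\cL_R)$. Thus $\Sigma Y\cong\one$. The
tensor product of $\bbM$ is cocontinuous in each variable, so
\[
Y\otimes\Sigma Z\cong\Sigma(Y\otimes Z)\cong(\Sigma Y)\otimes Z\cong Z
\]
naturally in $Z\in\bbM(e)$. Hence $\Sigma$ is an equivalence with inverse
$Y\otimes-$, and Theorem~\ref{thm:GPS} applies.
\end{proof}

\section{Symmetric monoidal structure}
In this section we identify $\bbM$ with the localizing motivator and deduce the
theorem of Cisinski and Tabuada.

\begin{theorem}\label{thm:main}
The localizing motivator $\Mloc$ is a symmetric monoidal derivator in such a way that
$\Uloc$ is symmetric monoidal. This structure is unique up to canonical equivalence,
and $\cM=\Loc_S\spP$ is a symmetric monoidal Quillen model for it. For every strong
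triangulated symmetric monoidal derivator $\bbD$, restriction is an equivalence
\[
(\Uloc)^*\colon\uHom^{\otimes}_!(\Mloc,\bbD)\stackrel{\sim}{\too}
\uHom^{\otimes}_{\loc}(\HO(\dgcat),\bbD).
\]
\end{theorem}

\begin{proof}
The derivator $\bbM$ is strong, and it is triangulated by Theorem~\ref{thm:stable}.
By Theorem~\ref{thm:exc} and Proposition~\ref{prop:loc}, $U$ is a localizing
invariant with the universal property \eqref{eq:univ}. So we may identify $(\bbM,U)$
with $(\Mloc,\Uloc)$. Theorem~\ref{thm:exc} provides the monoidal structures and the
model. It also provides the hypothesis of Proposition~\ref{prop:monoidal} for $u=U$,
which gives the displayed equivalence.

For uniqueness, let $\bbD$ be $\Mloc$ with a second such structure. The equivalence
gives an essentially unique cocontinuous symmetric monoidal morphism
$F\colon\bbM\to\bbD$ with a monoidal isomorphism $FU\cong U$. By \eqref{eq:univ}, the
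underlying morphism of $F$ is isomorphic to the identity.
\end{proof}

\appendix
\section{Grothendieck derivators}
This appendix states the general theorems used above and proves two formal results.

\subsection{Kan extensions, localization and stability}

\begin{theorem}[Cisinski]\label{thm:Cisinski}
Let $\sP$ be any small category and $\bbD$ a derivator.
\begin{itemize}
\item[(i)] Restriction along the Yoneda embedding is an equivalence
$\uHom_!(\Hot_{\sP},\bbD)\to\uHom(\underline{\sP},\bbD)$.
\item[(ii)] For a set $S$ of maps in $\Hot_{\sP}(e)$, restriction identifies
$\uHom_!(\HO(\Loc_S\spP),\bbD)$ with the full subcategory of
$\uHom_!(\Hot_{\sP},\bbD)$ on the morphisms which invert $S$.
\end{itemize}
\end{theorem}

\begin{proof}
See \cite[Corollaire~3.26]{propuni} for (i). Part (ii) holds for every left proper
cellular model category; see \cite[Theorem~4.4]{Duke}.
\end{proof}

\begin{theorem}[Groth, Ponto and Shulman]\label{thm:GPS}
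Let $\bbD$ be a derivator such that $\bbD(e)$ has a zero object. Then $\bbD$ is
pointed. It is triangulated if suspension is an equivalence of $\bbD(e)$.
\end{theorem}

\begin{proof}
See \cite[\S3.1]{Groth} and \cite[\S7]{GPS}.
\end{proof}

\subsection{Ind-objects}

\begin{lemma}\label{lem:ind}
Let $\sF=\mathrm{Ind}(\sP)$ and let $\bbD$ be a derivator. Then restriction
$\uHom_{\flt}(\underline{\sF},\bbD)\to\uHom(\underline{\sP},\bbD)$ is fully faithful.
\end{lemma}

\begin{proof}
Let $E,E'$ be finitary. Let $\sG\subset\sF$ be a small full subcategory containing
$\sP$, with inclusion $v\colon\sP\to\sG$. Under the Yoneda equivalence
$\uHom(\underline{\sG},\bbD)\simeq\bbD(\sG)$, the restriction of $E$ is a diagram
$E_{\sG}$. At $\cA\in\sG$, the counit $v_!v^*E_{\sG}\to E_{\sG}$ is the canonical map
$\hocolim_{\sP/\cA}E\to E(\cA)$. This is invertible by (F2). By adjunction, each map
$v^*E_{\sG}\to v^*E'_{\sG}$ extends uniquely to a map $E_{\sG}\to E'_{\sG}$.

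By uniqueness, these extensions are compatible as $\sG$ grows. Every small diagram
in $\sF$ lies in some $\sG$, so they define a unique $2$-morphism $E\to E'$.
\end{proof}

\subsection{Monoidal morphisms}

\begin{proposition}\label{prop:monoidal}
Let $\bbM$ and $\bbD$ be symmetric monoidal derivators, and let
$u\colon\bbX\to\bbM$ be a symmetric monoidal morphism of prederivators. Assume that
$u^*\colon\uHom_!(\bbM,\bbD^A)\to\uHom(\bbX,\bbD^A)$ is fully faithful for every small
category $A$. Then
\[
u^*\colon\uHom^{\otimes}_!(\bbM,\bbD)\too\uHom^{\otimes}(\bbX,\bbD)
\]
is fully faithful. Its essential image consists of the $E$ whose underlying morphism
is isomorphic to $Fu$ for some cocontinuous $F$.
\end{proposition}

\begin{proof}
Let $\bbY$ be a prederivator. By the exponential law \cite[Proposition~5.2]{propuni},
a morphism $G\colon\bbM\times\bbY\to\bbD$ is the same as a morphism from $\bbY$ to the
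prederivator $A\mapsto\uHom(\bbM,\bbD^A)$, and likewise for $2$-morphisms. Suppose
that $G(-,y)$ is cocontinuous for all $y\in\bbY(e)$. Homotopy colimits in $\bbD^A$ are
computed pointwise, so this morphism takes its values in the categories
$\uHom_!(\bbM,\bbD^A)$. On these, $u^*$ is fully faithful. Hence restriction along
$u\times\mathrm{id}_{\bbY}$ is fully faithful on such morphisms $G$. Applying this to
one variable at a time, we obtain:
\begin{itemize}
\item[$(*)$] restriction along $u^n\colon\bbX^n\to\bbM^n$ is fully faithful on
morphisms $\bbM^n\to\bbD$ which are cocontinuous in each variable.
\end{itemize}

Let $F\colon\bbM\to\bbD$ be cocontinuous. A symmetric monoidal structure on $F$
consists of isomorphisms $\one\to F(\one)$ and $F(-)\otimes F(-)\to F(-\otimes-)$.
They are subject to the unit, symmetry and associativity axioms, which are equalities
of $2$-morphisms on $\bbM$, $\bbM^2$ and $\bbM^3$. All the morphisms involved are
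cocontinuous in each variable. As $u$ is symmetric monoidal, these data and axioms
restrict to the corresponding ones for $Fu$. By $(*)$, restriction is therefore a
bijection from symmetric monoidal structures on $F$ to those on $Fu$. This identifies
the essential image.

Finally, let $F$ and $F'$ be cocontinuous and symmetric monoidal. By $(*)$, a
$2$-morphism $Fu\to F'u$ comes from a unique $2$-morphism $F\to F'$, and one is
monoidal if and only if the other is. This proves full faithfulness.
\end{proof}

\end{document}
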